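\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\ii{\mathbf{i}}
\def\vol{\mathrm{vol}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\nh{\mathrm{nh}}
\def\bom{\boldsymbol{\omega}}

\title{Hamiltonization of a ball rolling on an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homogeneous ball rolling with its center on a triaxial ellipsoid defines a five-dimensional nonholonomic system, the {\it nonholonomic Jacobi problem}. It preserves a volume, and its only known first integral besides the energy is quadratic in the velocities. We show that it admits a Hamiltonization of rank four. We reduce in two steps, with a quadratic integral in the role of the momentum map. An invariant cone divides the phase space into two regions, and on each we construct a real-analytic Poisson bracket and a conformal factor. In the first region the leaves are open subsets of magnetic cotangent bundles, and the center follows the magnetic geodesics of explicit Finsler metrics. In the second the flow has a global cross-section. We also construct a smooth bracket across the cone, and prove an obstruction to doing so analytically. The first construction applies as well to a heavy ball in an elliptic paraboloid.
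\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system conserve energy, but the bracket that generates them does not satisfy the Jacobi identity. After reduction by symmetries and a change of time they may nevertheless become Hamiltonian. This is called {\it Hamiltonization}, and it goes back to Chaplygin \cite{Ch}. The best known example is the Chaplygin ball \cite{BM01}. Borisov and Mamaev \cite{BM05} have drawn attention to systems that have an invariant measure and additional first integrals, but for which no Hamiltonian form is known, even after a change of time.

We treat a basic system of this kind: a homogeneous ball rolling without slipping, with its center on a triaxial ellipsoid. Borisov, Mamaev and Kilin \cite{BMK} named it the {\it nonholonomic Jacobi problem}. They found an invariant measure and a quadratic first integral $F$, which generalizes the integral of Joachimsthal, and they observed numerically that the motion on the common levels of $F$ and the energy $H$ is chaotic. The reduced phase space has dimension five. Brackets of rank two exist for general reasons (Remark~\ref{R:Hojman}), so the question is whether there is one of rank four. To our knowledge none has been found, and the existing methods do not apply. The brackets for a ball on a surface of revolution \cite{BMK,FGS,BY} use the rotational symmetry, and the local theory of \cite{BBM} concerns neighborhoods of invariant manifolds such as tori. The general constructions by gauge transformations \cite{BG,GM,BY} produce Casimirs that are {\it linear} in the velocities. Nonlinear Casimirs are proposed as an open direction in \cite{GM}, in the setting of non-invariant momenta.

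Our approach resembles the reduction in two stages of Balseiro and Fernandez \cite{BF}, which builds on \cite{EKMR,HG}. There one first divides by a group of symmetries, and then restricts to a level of a conserved momentum, correcting the 2-form by a term that annihilates the dynamics. The conformal factor is sought on each leaf. In our problem the spin of the ball is not conserved. We show that an analogue of the second step can still be carried out, with a quadratic integral instead of the momentum, provided that the conformal factor is allowed to depend on the velocities.

In Section~\ref{S:Setup} we perform the first reduction and describe the geometry of the ellipsoid. If $a_1$ is the square of the smallest semiaxis, the invariant cone $F=a_1H$ divides the reduced space into the regions
$$
U_-=\{F<a_1H\}\qquad\mbox{and}\qquad U_+=\{F>a_1H\}.
$$
Section~\ref{S:Leaves} contains the second step and our main results. For every triaxial ellipsoid and every moment of inertia of the ball, the system has a real-analytic Hamiltonization on each region. On $U_-$ it has constant rank four and the Casimir $a_1H-F$ (Theorem~\ref{T:Minus}). On $U_+$ it has the Casimir $F/H$, and rank four wherever $dH\wedge dF\neq0$ (Theorem~\ref{T:Plus}). The first bracket comes from an explicit closed 2-form. The second comes from a cross-section analogous to Birkhoff's annulus for geodesic flows \cite{Bi}.

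In Section~\ref{S:Gauge} we show that, up to the conformal factor, these brackets are reductions of dynamical gauge transformations of the nonholonomic bracket. In Section~\ref{S:Routh} we derive the Lagrange--Routh equations on $U_-$. They say that the center of the ball follows the magnetic geodesics of a Finsler metric.

Section~\ref{S:Global} deals with the cone itself. We construct a single smooth Hamiltonization on the complement of the zero section, whose rank is generically four outside an arbitrarily thin neighborhood of the cone (Theorem~\ref{T:Smooth}). We then prove that no real-analytic Hamiltonization of generic rank four extends across the cone, if its Casimir and Liouville volume come from the known invariants (Theorem~\ref{T:NoGo}). We do not decide whether this last hypothesis can be dropped.

The construction on $U_-$, unlike the one on $U_+$, allows potentials and other quadrics. Section~\ref{S:Examples} gives two examples.

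\section{The rolling ball and the full reduction}\label{S:Setup}

\subsection{The equations of motion}

Let $\Sigma\subset\R^3$ be a real-analytic surface with unit normal $n$ and Levi-Civita connection $\nabla$. For tangent vectors $w,w'$ we write
$$
Jw=n\times w,\qquad \sigma(w,w')=\langle Jw,w'\rangle,\qquad Sw=dn(w).
$$
Consider a ball of mass $m$, radius $|r|$ and scalar moment of inertia $I$. As in \cite{BMK}, its center $x$ moves on $\Sigma$, and it touches the parallel surface at $x-rn$. The configuration space is $Q=\Sigma\times SO(3)$. If $\bom$ is the spatial angular velocity and $v=\dot x$, the constraint is $v=r\,\bom\times n$, that is, $\bom=r^{-1}Jv+\omega_n n$.

The group $G=SO(3)$ of rotations of the body frame is a symmetry. For a potential $\mathcal U(x)$, eliminating the reaction from the balance of linear and angular momentum gives
$$
I\dot\bom=-r\,J\,(m\nabla_tv+\nabla\mathcal U).
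$$
On the other hand,
$$
\dot\bom=r^{-1}J\nabla_tv+\omega_nSv+\big(\dot\omega_n+r^{-1}\langle JSv,v\rangle\big)n .
$$
Put
$$
\eta=\sqrt{\frac{I}{I+mr^2}}\in(0,1),\qquad s=\eta r\omega_n,\qquad V=\frac{r^2\,\mathcal U}{I+mr^2}.
$$
Comparing tangential and normal components, we obtain the reduced vector field $X$ on $\E=T\Sigma\times\R$ (cf.\ \cite{CFZ,FH}):
\begin{equation}\label{Eq:Motion}
\dot x=v,\qquad \nabla_tv=\eta s\,JSv-\nabla V,\qquad \dot s=-\eta\langle JSv,v\rangle .
\end{equation}
We call $s$ the {\it spin}. Up to a constant factor, the energy is
$$
H=\tfrac12h+V,\qquad\mbox{where }h=|v|^2+s^2 .
$$
Let $\vol$ be the product of the Liouville volume of $T\Sigma$ with $ds$. The field $X$ is the sum of the geodesic spray and a vertical field. The latter has zero divergence on each fiber, because $\tr(JS)=0$. Hence $X$ preserves $\vol$.

A {\it Hamiltonization} of $X$ on an open set $U\subset\E$ is a Poisson bivector $\pi$ on $U$, together with a positive function $\N$ (the {\it conformal factor}), such that
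$$
X=\N\,\{\cdot,H\},\qquad\mbox{where }\{g,k\}=\pi(dg,dk).
$$
The motion is then Hamiltonian in the time $d\tau=\N dt$. If $\omega$ is the symplectic form of a leaf, our convention is $\ii_X\omega=\N\,dH$.

When $V=0$, we let $\E^\times$ be the complement of the zero section and $\cP=\{h=1\}$. The dilations $(v,s)\mapsto(\lambda v,\lambda s)$ identify $\E^\times$ with $\cP\times(0,\infty)$, and we use $H$ as the coordinate on the second factor. Tensors on $\cP$ are extended to $\E^\times$ by means of this product.

\begin{remark}\label{R:Hojman}
Let $V=0$, and let $\N$ be any positive function on $\E^\times$ that is homogeneous of degree one in $(v,s)$. Then $Z=X/\N$ is invariant under dilations and tangent to $\cP$, so $[Z,\partial_H]=0$. Thus $Z\wedge\partial_H$ is a Hamiltonization of rank at most two. This is Hojman's construction \cite{Ho}. It applies to every kinetic nonholonomic system, which is why we ask for rank four.
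\end{remark}

\subsection{The ellipsoid and the quadratic integral}

\noindent{\bf The tensor $L$.} \ We assume that $\Sigma$ carries a real-analytic field $L$ of symmetric endomorphisms, with adjugate $K=(\tr L)\,\mathrm{Id}-L$, such that:
\begin{enumerate}
\item[(A1)] $\nabla_wL=\frac12(w\otimes\ell+\ell\otimes w)$ for some vector field $\ell$ and all $w$;
\item[(A2)] the eigenvalues $u_1\geq u_2$ of $L$ are bounded below by a constant $a>0$, and are distinct on a dense set;
\item[(A3)] $\eta S=bK$ for some function $b$.
\end{enumerate}
Tensors satisfying (A1) are classical in separation of variables; see \cite{BoMa}.

\begin{lemma}\label{L:Ellipsoid}
Let $\Sigma=\{\langle x,A^{-1}x\rangle=1\}$, where $A=\mathrm{diag}(a_1,a_2,a_3)$ and $0<a_1<a_2<a_3$. Write $n=\chi A^{-1}x$ with $\chi=|A^{-1}x|^{-1}$. The matrix $\hat L=A-xx^T$ annihilates $n$, and its restriction $L$ to $T_x\Sigma$ satisfies \textup{(A1)--(A3)} with $a=a_1$ and $b=\eta\chi/\det L$.
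\end{lemma}

\begin{proof}
We have $\hat LA^{-1}x=x-x=0$. Thus $\hat L$ preserves $T_x\Sigma$, and $\nabla_wL$ is the tangential part of $d\hat L(w)=-(wx^T+xw^T)$. This gives (A1).

The eigenvalues of $\hat L$ are $0,u_2,u_1$, and they interlace those of $A$. Hence $a_1\leq u_2\leq a_2\leq u_1\leq a_3$. If $u_1=u_2$, then $\tr A-|x|^2=\tr L=2a_2$, and this equation defines a nowhere dense subset of $\Sigma$. This gives (A2).

Finally, for tangent $w$ we have $LSw=\chi\hat LA^{-1}w=\chi w$. So $S=\chi L^{-1}=\chi K/\det L$.
\end{proof}

\begin{lemma}\label{L:Coord}
Near any point where $\delta:=u_1-u_2\neq0$ there are positively oriented coordinates $(q_1,q_2)$ in which the metric is $\delta\,(dq_1^2+dq_2^2)$, $L\,\partial_{q_i}=u_i\partial_{q_i}$, and $u_i$ depends only on $q_i$.
\end{lemma}

\begin{proof}
Let $e_1$, $e_2=Je_1$ be an orthonormal eigenframe with dual coframe $\theta_1,\theta_2$. Put $\varpi=\langle\nabla e_1,e_2\rangle$ and $\ell_i=\langle\ell,e_i\rangle$. The components of (A1) are
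$$
du_i=\ell_i\theta_i,\qquad 2\delta\,\varpi=\ell_2\theta_1+\ell_1\theta_2 .
$$
The structure equations $d\theta_1=\varpi\wedge\theta_2$ and $d\theta_2=-\varpi\wedge\theta_1$ then give $2\delta\,d\theta_i=d\delta\wedge\theta_i$. Hence $\theta_i/\sqrt\delta$ is closed, and we write it as $dq_i$.
\end{proof}

\noindent{\bf The first integrals.} \ We allow real-analytic potentials $V$ for which there is a function $W$ with
\begin{equation}\label{Eq:Potential}
\nabla W=K\nabla V\qquad\mbox{and}\qquad W\geq aV .
\end{equation}
{\it Free motion} means $V=W=0$. Define
$$
f=\langle Kv,v\rangle,\qquad F=\tfrac12f+W .
$$
By (A1), $\langle(\nabla_vK)v,v\rangle=0$. By (A3), $\langle Kv,JSv\rangle=0$. Together with \eqref{Eq:Motion} and \eqref{Eq:Potential}, this shows that $X(F)=0$. For free motion on the ellipsoid, $F$ is a constant multiple of the integral found in \cite{BMK}. We set
$$
C=aH-F,\qquad U_-=\{C>0\},\qquad U_+=\{C<0\}.
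$$
Both regions are invariant. For free motion we also use the first integral $\mu=F/H=f/h$ on $\E^\times$. Then $U_-=\{\mu<a\}$ and $U_+=\{\mu>a\}$.

\section{Reduction in two steps: the symplectic leaves}\label{S:Leaves}

The quotient by $G$ has brought us to $\E$. The second step consists of restricting to the levels of a first integral and finding a symplectic form on each of them.

\subsection{A closed 2-form}\label{Ss:Form}

In this subsection and the next we assume only (A1)--(A3) and \eqref{Eq:Potential}. Consider the symmetric endomorphism
$$
R=hL-f\,\mathrm{Id}=h(L-a\,\mathrm{Id})+(ah-f)\,\mathrm{Id}.
$$
On $U_-$ we have $ah-f=2(C+W-aV)>0$, so $R$ is positive definite. Since $f\geq a|v|^2$, we also have $s\neq0$. Therefore
\begin{equation}\label{Eq:P}
P=\int_0^1 s\,\big[(1-\tau^2)s^2L+\tau^2R\big]^{-1}v\;d\tau\ \in T_x\Sigma
\end{equation}
is real-analytic on $U_-$, including over the umbilics.

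Let $v_i$ and $P_i$ be components in an orthonormal eigenframe of $L$, and let $\{i,j\}=\{1,2\}$. The eigenvalues of $R$ are
$$
R_i=u_ih-f=u_is^2+(u_i-u_j)v_i^2 .
$$
Hence
\begin{equation}\label{Eq:Pi}
P_i=\int_0^{v_i/s}\frac{dy}{u_i+(u_i-u_j)y^2}.
\end{equation}
In particular, $P$ depends only on $x$ and $v/s$. We define
\begin{equation}\label{Eq:Omega}
\Theta=\langle P,dx\rangle,\qquad \Omega=-d\Theta+b\,\sigma .
\end{equation}
The form $\Omega$ is closed, because $b\sigma$ is the pullback of a 2-form on a surface.

\begin{proposition}\label{P:Identity}
On $U_-$,
\begin{equation}\label{Eq:Identity}
\ii_X\Omega=\frac{s}{\det R}\,\big(h\,dF-f\,dH\big).
\end{equation}
\end{proposition}

\begin{proof}
By continuity and (A2), it is enough to work in the coordinates of Lemma~\ref{L:Coord}. Put $p_i=\delta\,\dot q_i=\sqrt\delta\,v_i$, $\epsilon_1=1$ and $\epsilon_2=-1$. Then $\sigma=\delta\,dq_1\wedge dq_2$, and
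\begin{equation}\label{Eq:Ri}
R_i=u_ih-f=u_is^2+\epsilon_ip_i^2 .
\end{equation}
In the eigenframe $JKv=(-u_1v_2,\,u_2v_1)$. Writing $u_i'=du_i/dq_i$, equations \eqref{Eq:Motion} become
\begin{equation}\label{Eq:Local}
\dot q_i=\frac{p_i}{\delta},\qquad
\dot p_i=\frac{\epsilon_iu_i'|v|^2}{2\delta}-\partial_iV-\epsilon_i\,b\,s\,u_ip_j,\qquad
\dot s=b\,p_1p_2 .
\end{equation}
By \eqref{Eq:Pi},
$$
\Theta=\sum_i\Big(\int_0^{p_i/s}\frac{dy}{u_i+\epsilon_iy^2}\Big)dq_i .
$$
Since $u_i$ depends only on $q_i$, it follows that
$$
d\Theta=\sum_i\zeta_i\wedge dq_i,\qquad\mbox{where }\ \zeta_i=\frac{s\,dp_i-p_i\,ds}{R_i}.
$$
From \eqref{Eq:Ri} and \eqref{Eq:Local},
$$
\zeta_i(X)=\frac{s}{R_i}\Big(\frac{\epsilon_iu_i'|v|^2}{2\delta}-\partial_iV\Big)-\epsilon_i\,b\,p_j .
$$
Differentiating the two expressions for $R_i$ in \eqref{Eq:Ri} gives
$$
2\epsilon_ip_i\,dp_i=u_i'|v|^2dq_i+u_i\,dh-df-2u_is\,ds,
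$$
and therefore
$$
p_i\zeta_i=\frac{\epsilon_is}{2R_i}\big(u_i'|v|^2dq_i+u_i\,dh-df\big)-\epsilon_i\,ds .
$$
We substitute these two formulas in $\ii_Xd\Theta=\sum_i\big(\zeta_i(X)\,dq_i-\delta^{-1}p_i\zeta_i\big)$. The terms containing $u_i'$ cancel, and so do those containing $ds$. The terms containing $b$ add up to $b(p_1dq_2-p_2dq_1)=b\,\ii_X\sigma$. Hence
$$
\ii_X\Omega=s\sum_i\frac{\partial_iV}{R_i}\,dq_i+\frac{s}{2\delta}\sum_i\frac{\epsilon_i}{R_i}\,(u_i\,dh-df).
$$
By \eqref{Eq:Potential}, $R_2\,\partial_1V\,dq_1+R_1\,\partial_2V\,dq_2=h\,dW-f\,dV$. Moreover $u_1R_2-u_2R_1=-f\delta$ and $R_2-R_1=-h\delta$. Thus
$$
\ii_X\Omega=\frac{s}{R_1R_2}\Big(h\,dW-f\,dV+\tfrac12(h\,df-f\,dh)\Big),
$$
which is \eqref{Eq:Identity}.
\end{proof}

\subsection{The leaves in $U_-$}

We identify $T\Sigma$ with $T^*\Sigma$ by the metric, and denote the canonical symplectic form by $\Omega_\Sigma$.

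\begin{theorem}\label{T:Minus}
Assume \textup{(A1)--(A3)} and \eqref{Eq:Potential}. There is a real-analytic Hamiltonization $(\pi_-,\N_-)$ of $X$ on $U_-$, of constant rank four, with Casimir $C=aH-F$ and conformal factor
\begin{equation}\label{Eq:Nminus}
\N_-=\frac{|s|\,(ah-f)}{\det(hL-f\,\mathrm{Id})}.
\end{equation}
For each $c>0$, the map $(x,v,s)\mapsto(x,\pm P)$ is a symplectic open embedding of $\{C=c,\ \pm s>0\}$ into the magnetic cotangent bundle $(T^*\Sigma,\ \Omega_\Sigma\pm b\sigma)$.
\end{theorem}

\begin{proof}
The level $C=c$ is given by $ah-f=2(c+W-aV)$, where the right side is a positive function of $x$. In each fiber of $\E$, every ray of the open cone $\{ah>f\}$ therefore meets this level exactly once, and transversally. So $dC\neq0$ on $U_-$, and $(x,v/s)$ maps $\{C=c,\ \pm s>0\}$ diffeomorphically onto an open subset of $T\Sigma$.

By \eqref{Eq:Pi}, each $P_i$ is a function of $v_i/s$ with positive derivative. Thus $(x,\pm P)$ is an injective local diffeomorphism on $\{C=c,\ \pm s>0\}$. It pulls $\Omega_\Sigma\pm b\sigma$ back to
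$$
\omega:=\sgn(s)\,\Omega .
$$
Hence $\omega$ restricts to a symplectic form on every level of $C$ in $U_-$. These forms define a real-analytic Poisson structure $\pi_-$ of rank four.

On a level of $C$ we have $dF=a\,dH$. So \eqref{Eq:Identity} becomes $\ii_X\omega=\N_-\,dH$, and $\N_->0$.
\end{proof}

\begin{remark}
Away from the umbilics the momenta are elementary functions:
$$
P_1=\frac{1}{\sqrt{u_1\delta}}\arctan\Big(\sqrt{\frac{\delta}{u_1}}\,\frac{v_1}{s}\Big),\qquad
P_2=\frac{1}{\sqrt{u_2\delta}}\operatorname{artanh}\Big(\sqrt{\frac{\delta}{u_2}}\,\frac{v_2}{s}\Big).
$$
For free motion on a sphere, where $L=a\,\mathrm{Id}$, our formulas reduce to $P=v/(as)$, $C=as^2/2$ and $\N_-=1/(a|s|)$. We recover the classical picture, in which the spin is conserved and the center moves like a charge in the field of a monopole.
\end{remark}

\subsection{The leaves in $U_+$}\label{Ss:Plus}

From here to the end of Section~\ref{S:Global}, we consider free motion on the ellipsoid of Lemma~\ref{L:Ellipsoid}. On $U_+$ the spin may vanish and $R$ need not be definite, so we need a different argument. Let $z=x_1$ be the coordinate along the shortest axis. We regard $\dot z=X(z)$ and $\ddot z=X(\dot z)$ as functions on $\E$.

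\begin{lemma}\label{L:Oscillation}
At every point of $U_+$ where $\dot z=0$, we have $z\ddot z<0$.
\end{lemma}

\begin{proof}
Let $n_1=\chi z/a_1$ be the first component of $n$. The gradient $\nabla z$ is the tangential part of the first basis vector of $\R^3$. Since $\hat Ln=0$,
$$
|\nabla z|^2=1-n_1^2,\qquad \langle L\nabla z,\nabla z\rangle=\hat L_{11}=a_1-z^2 .
$$
From $\ddot x=\nabla_tv-\langle Sv,v\rangle n$ and \eqref{Eq:Motion},
$$
\ddot z=\frac{\chi}{\det L}\big(\eta s\langle JKv,\nabla z\rangle-n_1f\big).
$$
On $U_+$ we have $f-a_1|v|^2>a_1s^2$, and in particular $v\neq0$. If $\dot z=0$, then $\nabla z=\lambda Jv$ for some $\lambda\in\R$. Using $J^TLJ=K$, we get
$$
\lambda^2\big(f-a_1|v|^2\big)=\langle L\nabla z,\nabla z\rangle-a_1|\nabla z|^2=a_1n_1^2-z^2 .
$$
If $\lambda\neq0$, this gives $|\lambda s|<|n_1|$. If $\lambda=0$, then $|n_1|=1$, and the same inequality holds. Since $\eta<1$,
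$$
\ddot z=\frac{\chi f}{\det L}\,(\eta\lambda s-n_1)
$$
is nonzero and has the sign of $-n_1$. This is the sign of $-z$.
\end{proof}

\begin{proposition}\label{P:Angle}
There is a real-analytic map $\varphi:U_+\to\R/2\pi\mathbb Z$, invariant under dilations, with $X(\varphi)>0$.
\end{proposition}

\begin{proof}
We use the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR}: if $g_1,g_2$ are continuous semialgebraic functions on a compact semialgebraic set and $g_1^{-1}(0)\subset g_2^{-1}(0)$, then $|g_2|^k\leq c|g_1|$ for some integer $k\geq1$ and some $c>0$.

The set $Y=\{h=1,\ \mu\geq a_1,\ z\ddot z\geq0\}$ is compact and semialgebraic. By Lemma~\ref{L:Oscillation}, on $Y$ the function $\dot z$ vanishes only where $\mu=a_1$. Hence $(\mu-a_1)^k\leq c\,\dot z^4$ on $Y$. Choose $c_0>0$ with $c_0\,c\max_Y|z\ddot z|<1$, and put $\varepsilon=c_0(\mu-a_1)^k$. We claim that
\begin{equation}\label{Eq:Positive}
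\dot z^4-\varepsilon h\,z\ddot z>0\qquad\mbox{on }U_+ .
\end{equation}
By homogeneity we may assume $h=1$. At points of $Y\cap U_+$ we have $\dot z\neq0$, and \eqref{Eq:Positive} follows from the choice of $c_0$. At the other points, $z\ddot z<0$.

Now define
$$
\gamma=\frac{\dot z}{\sqrt{\dot z^2+\varepsilon h}},\qquad \varphi=\arg(z-i\gamma).
$$
By Lemma~\ref{L:Oscillation}, $z$ and $\gamma$ have no common zero on $U_+$. Since $\varepsilon h$ is a first integral,
$$
X(\varphi)=\frac{\gamma\dot z-z\dot\gamma}{z^2+\gamma^2}
=\frac{\dot z^4+\varepsilon h\,(\dot z^2-z\ddot z)}{(z^2+\gamma^2)(\dot z^2+\varepsilon h)^{3/2}},
$$
and this is positive by \eqref{Eq:Positive}.
\end{proof}

The sets $\{H=\mathrm{const},\,F=\mathrm{const}\}$ are compact. So the hypersurface $\{z=0,\ \dot z>0\}$, which is a fiber of $\varphi$, is a global cross-section in $U_+$. We obtain the bracket by suspending a Jacobian bracket (see \cite{DP}) on the fibers of $\varphi$.

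\begin{theorem}\label{T:Plus}
There is a real-analytic Hamiltonization $(\pi_+,\N_+)$ of $X$ on $U_+$, with Casimir $\mu=F/H$ and conformal factor $\N_+=X(\varphi)$. Its rank is four where $dH\wedge dF\neq0$, and two elsewhere.
\end{theorem}

\begin{proof}
The function $\N_+$ is homogeneous of degree one. So $Z=X/\N_+$ is invariant under dilations, and it satisfies $Z(\mu)=0$ and $Z(\varphi)=1$.

Let $\nu$ be the volume form on the 4-manifold $\cP_+=\cP\cap U_+$ determined by $\vol=dH\wedge\nu$. It is preserved by $X$. Thus $\nu'=\N_+\nu$ is preserved by $Z$, since $\ii_Z\nu'=\ii_X\nu$ is closed. Define a bivector $\pi_0^+$ on $\cP_+$ by
$$
\pi_0^+(dg,dk)\,\nu'=dg\wedge dk\wedge d\mu\wedge d\varphi .
$$
Where $d\mu\wedge d\varphi\neq0$ it is tangent to the level surfaces of $(\mu,\varphi)$, and elsewhere it vanishes. Hence it is Poisson. It is $Z$-invariant, because $\nu'$, $d\mu$ and $d\varphi$ are. On $U_+=\cP_+\times(0,\infty)$ put
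$$
\pi_+=\pi_0^++Z\wedge\partial_H .
$$
The fields $Z$ and $\partial_H$ commute and preserve $\pi_0^+$, so $[\pi_+,\pi_+]=0$. By construction $\{\cdot,H\}=Z$ and $\{\cdot,\mu\}=0$.

The image of $\pi_0^+$ lies in $\ker d\varphi\cap\ker dH$, which is complementary to the span of $Z$ and $\partial_H$. So the rank of $\pi_+$ is four exactly where $d\mu\wedge d\varphi\neq0$ on $\cP_+$. Since $Z(\mu)=0$ and $Z(\varphi)=1$, this means $d\mu\neq0$, that is, $dH\wedge dF\neq0$.
\end{proof}

At a point of $U_+$ where $d\mu=0$ we must have $s=0$ and $Kv=\mu v$. Thus the exceptional set has measure zero. The cone $\{C=0\}$ also has measure zero. Theorems~\ref{T:Minus} and~\ref{T:Plus} therefore give a real-analytic Hamiltonization of rank four on an open, dense, invariant subset of full measure in $\E$.

\section{Gauge transformations}\label{S:Gauge}

We now relate these brackets to the nonholonomic bracket, in the notation of \cite{BF}. Let $\M\subset T^*Q$ be the constraint momentum space and $\rho:\M\to\M/G=\E$ the projection. We scale the Lagrangian so that the Hamiltonian is $\rho^*H$. The constraints define a distribution $\cC$ of rank six on $\M$, on which the restriction $\Omega_\M$ of the canonical 2-form is nondegenerate \cite{BS}. The dynamics $X_\nh$ is the section of $\cC$ with $\ii_{X_\nh}\Omega_\M|_\cC=\rho^*dH|_\cC$.

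A $G$-invariant 2-form $B$ defines a {\it dynamical gauge transformation} \cite{BG} if $\ii_{X_\nh}B=0$ and $(\Omega_\M-B)|_\cC$ is nondegenerate. The latter form then induces an almost Poisson bracket $\{\cdot,\cdot\}^B_{\rm red}$ on $\E$.

\begin{proposition}\label{P:Gauge}
Let $(\pi,\N)$ be one of the Hamiltonizations $(\pi_\pm,\N_\pm)$, and let $U\subset U_\pm$ be the open set where $v\neq0$ and $\pi$ has rank four. On $\rho^{-1}(U)$ there is a dynamical gauge transformation $B$ such that $\{\cdot,\cdot\}^B_{\rm red}$ has bivector $\N\pi$.
\end{proposition}

\begin{proof}
Let $c$ be the Casimir $C$ or $\mu$. On $U$ we have $dc\neq0$ and $X\neq0$, so $dH\wedge dc\neq0$. Choose a vector field $Y$ on $U$ with $Y(c)=1$ and $Y(H)=0$. If $\omega$ is the leafwise symplectic form, let $\bar\omega$ be the 2-form on $U$ that equals $\omega/\N$ on the leaves and satisfies $\ii_Y\bar\omega=0$. Then $\ii_X\bar\omega=dH$.

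The map $T\rho:\cC\to T\E$ is onto. Its kernel is spanned by the invariant field $\xi$ that generates rotation of the ball about the normal. Since $X\neq0$, there is an invariant 1-form $\vartheta$ on $\cC$ with $\vartheta(\xi)=1$ and $\vartheta(X_\nh)=0$. The form
$$
\Omega'=\rho^*\bar\omega+\vartheta\wedge\rho^*dc
$$
is nondegenerate on $\cC$, and $\ii_{X_\nh}\Omega'=\rho^*dH$. Let $B$ equal $\Omega_\M-\Omega'$ on $\cC$, and extend it by zero along an invariant complement of $\cC$. Then $B$ is a dynamical gauge transformation.

For $g\in C^\infty(U)$, the Hamiltonian field of $\rho^*g$ with respect to $\Omega'$ is the lift of $\N\{\cdot,g\}$ to $\ker\vartheta$, plus $Y(g)\,\xi$. It projects to $\N\{\cdot,g\}$.
\end{proof}

Thus, as for the Chaplygin ball in \cite{BF}, a gauge transformation produces a reduced bracket with almost symplectic leaves, and each leaf has a conformal factor. Here, however, the Casimir is not a momentum, and the conformal factor depends on the velocities.

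\section{Nonholonomic Lagrange--Routh equations}\label{S:Routh}

On $U_-$ the spin can be eliminated altogether, which leads to a variational principle on the ellipsoid. For $0<\mu<a_1$ define
\begin{equation}\label{Eq:Finsler}
\mathcal F_\mu(x,w)=\int_0^\mu\frac{\sqrt{\langle Kw,w\rangle-t|w|^2}}{\det(L-t\,\mathrm{Id})}\;\frac{dt}{2\sqrt t},\qquad w\in T_x\Sigma .
\end{equation}
This is a positive superposition of Euclidean norms, and hence a reversible Finsler metric.

\begin{theorem}\label{T:Routh}
Let $0<\mu<a_1$. Up to parametrization, the paths of the center of the ball with $F/H=\mu$ and $\pm s>0$ are exactly the extremals of
$$
\int\big(\mathcal F_\mu(x,\dot x)\mp\mathcal A(\dot x)\big)\,dt,
$$
where $\mathcal A$ is any local primitive of $b\sigma$.
\end{theorem}

\begin{proof}
In \eqref{Eq:P} put $h_\tau=s^2+\tau^2|v|^2$ and $t=\tau^2f/h_\tau$, so that $t$ increases from $0$ to $\mu$. Then
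$$
(1-\tau^2)s^2L+\tau^2R=h_\tau(L-t\,\mathrm{Id}),\qquad f-t|v|^2=\frac{fs^2}{h_\tau},\qquad dt=\frac{2\tau fs^2}{h_\tau^2}\,d\tau .
$$
Since $(L-t\,\mathrm{Id})^{-1}=(K-t\,\mathrm{Id})/\det(L-t\,\mathrm{Id})$, it follows that
$$
\sgn(s)\,P=\int_0^\mu\frac{(L-t\,\mathrm{Id})^{-1}v}{\sqrt{f-t|v|^2}}\;\frac{dt}{2\sqrt t}=\frac{\partial\mathcal F_\mu}{\partial w}(x,v).
$$
On a common level of $H$ and $F$ with $F/H=\mu$, the direction of $v$ determines $|v|$ and $|s|>0$. So the level consists of two copies of the unit tangent bundle of $\Sigma$, one for each sign of $s$. On these copies $\omega$ restricts to
$$
-d\big(\langle\partial_w\mathcal F_\mu,dx\rangle\mp\mathcal A\big).
$$
The characteristics of this form are the lifts of the extremals. By \eqref{Eq:Identity}, they are also the integral curves of $X$.
\end{proof}

\begin{remark}
The Riemannian metrics under the integral sign in \eqref{Eq:Finsler} belong to the known family of metrics geodesically equivalent to the ellipsoid \cite{Ta,TM}. They do not involve $\eta$. The inertia of the ball enters the variational principle only through the magnetic term $b\sigma$.
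\end{remark}

\section{The conformal factor across the cone}\label{S:Global}

\subsection{A smooth global bracket}

\begin{theorem}\label{T:Smooth}
For every $d\in(0,a_1)$ there is a $C^\infty$ Hamiltonization of $X$ on all of $\E^\times$. It has rank four on $\{\mu<a_1-d\}$, and at all points of $\{\mu>a_1+d\}$ where $dH\wedge dF\neq0$.
\end{theorem}

\begin{proof}
The form $\omega=\sgn(s)\Omega$ depends only on $x$, $v/s$ and $\sgn(s)$. It is therefore the pullback of a form on $\cP_-=\cP\cap U_-$, which is symplectic by the proof of Theorem~\ref{T:Minus}. Let $\pi_0^-$ be the corresponding Poisson bivector. By \eqref{Eq:Identity},
$$
\ii_X\omega=\N_0\,d\mu,\qquad\mbox{where }\ \N_0=\frac{|s|\,h^2}{2\det R},
$$
and $\N_0$ is homogeneous of degree one. So $X/\N_0$ is the Hamiltonian field of $\mu$ for $\pi_0^-$.

Choose a smooth positive function $\N$, homogeneous of degree one, that equals $\N_0$ for $\mu\leq a_1-d/2$ and $\N_+$ for $\mu\geq a_1+d/2$. Put $Z=X/\N$. Choose also smooth nonnegative functions $\alpha,\beta$ on $\R$, with $\alpha'\leq0$, such that
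$$
\{\alpha>0\}=(-\infty,a_1-d),\qquad\{\beta>0\}=(a_1+d,\infty).
$$
Since $1-H\alpha'\geq1$, the equation $c-H\alpha(c)=\mu$ defines a smooth function $c(\mu,H)$. It satisfies $\partial_Hc=\alpha(c)\,\partial_\mu c$, and $\alpha(c)>0$ exactly when $\mu<a_1-d$. Define
$$
\pi=Z\wedge\partial_H-\alpha(c)\,\pi_0^-+\beta(\mu)\,\pi_0^+ .
$$
This is a smooth bivector on $\E^\times$ with $\{\cdot,H\}=Z$. We check the Jacobi identity in three regions.

For $\mu<a_1-d$ we have $\{\cdot,c\}=(\partial_Hc-\alpha(c)\,\partial_\mu c)Z=0$, so $\pi$ is tangent to the levels of $c$. Each such level is the graph $H=(c-\mu)/\alpha(c)$ over an open subset of $\cP_-$. The projection to $\cP_-$ takes $\pi$ to the constant multiple $-\alpha(c)\pi_0^-$ of $\pi_0^-$. Hence $\pi$ is Poisson and has rank four there.

For $|\mu-a_1|<d$ we have $\pi=Z\wedge\partial_H$, which is Poisson by Remark~\ref{R:Hojman}.

For $\mu>a_1+d$, the proof of Theorem~\ref{T:Plus} applies with $\beta(\mu)\pi_0^+$ in place of $\pi_0^+$.

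The union of the three regions is dense, so the Jacobi identity holds everywhere.
\end{proof}

\subsection{An obstruction to analytic continuation}

To a Hamiltonization $(\pi,\N)$ we attach a 1-form $\kappa$. At points of rank four, $\kappa$ is the 1-form that vanishes on the leaves and satisfies
\begin{equation}\label{Eq:Kappa}
\kappa\wedge\omega\wedge\omega=\N\,\vol .
\end{equation}
Elsewhere $\kappa=0$. Equivalently, $\kappa$ is a constant multiple of $\N\,\ii_{\pi\wedge\pi}\vol$, so it is real-analytic if $\pi$ and $\N$ are. Its kernel gives the leaves, and its size compares their Liouville volume with $\vol$.

We say that the Hamiltonization is {\it adapted} on an open set if there $\kappa$ is the pullback of a 1-form on the plane under $(H,F)$. In other words, its Casimir and its invariant measure are built from $H$, $F$ and $\vol$ alone. For instance, $(\pi_+,\N_+)$ is adapted on $U_+$: there $\N_+\vol=2H\,dH\wedge\nu'$, so $\kappa$ is a constant multiple of $H\,d\mu$.

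\begin{theorem}\label{T:NoGo}
Let $U\subset\E^\times$ be a connected open set which is a union of common level sets of $H$ and $F$, and which meets both $U_-$ and $U_+$. A real-analytic Hamiltonization on $U$ that is adapted on $U\cap U_+$ has rank at most two everywhere.
\end{theorem}

\begin{proof}
Let $\iota(x,v,s)=(x,-v,-s)$. This involution preserves $H$ and $F$, and it reverses both $X$ and $\vol$. On $U\cap U_+$ we have
$$
\iota^*\kappa=\kappa,\qquad \kappa\wedge dH\wedge dF=0,\qquad d\kappa\wedge dH=d\kappa\wedge dF=0 .
$$
By analyticity these identities hold on all of $U$.

On $U'=U\cap\{0<\mu<a_1\}$ the differentials $dH$ and $dF$ are independent. The identities then show that $\kappa=\lambda_1dH+\lambda_2dF$, where the $\lambda_i$ are $\iota$-invariant and locally constant on the common level sets. Each of these level sets consists of two copies of the unit tangent bundle of $\Sigma$, and $\iota$ exchanges them. Hence $\kappa$ is the pullback of a 1-form on the plane over $U'$ as well.

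Suppose that $\kappa$ is not identically zero. Then it is nonzero at some point of $U'$. Take a short integral curve of the planar 1-form through the image of this point, and let $\Lambda\subset U'$ be its preimage. Then $\Lambda$ is an $\iota$-invariant 4-manifold, with a symplectic form $\omega$ such that $\ii_X\omega=\N\,dH$. Since $X\neq0$ on $\Lambda$, we have $dH\neq0$ on $\Lambda$. Thus the levels of $H$ in $\Lambda$ are common level sets of $H$ and $F$.

Contracting \eqref{Eq:Kappa} with $X$ gives
$$
\ii_X\vol=-2\,\kappa\wedge dH\wedge\omega .
$$
Both $\ii_X\vol$ and $\kappa\wedge dH$ are $\iota$-invariant. So $\omega-\iota^*\omega$ vanishes on the levels of $H$ in $\Lambda$, and
$$
\omega-\iota^*\omega=\psi\wedge dH
$$
for some 1-form $\psi$ on $\Lambda$. The left side is closed, so $\psi$ is closed on each level of $H$. Contracting with $X$ and using $\iota^*X=-X$, we find
$$
\psi(X)=\N+\N\circ\iota>0 .
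$$
Each level is a disjoint union of two copies of $\R P^3$, so on it $\psi=dg$ for some function $g$. At a maximum of $g$ we get $\psi(X)=0$, a contradiction.
\end{proof}

In particular, $(\pi_+,\N_+)$ has no real-analytic continuation to such a set $U$. Among adapted real-analytic brackets, the division of the phase space along $F=a_1H$ cannot be avoided.

\section{Examples}\label{S:Examples}

We give two further systems to which Theorem~\ref{T:Minus} applies. In both we use the identity
\begin{equation}\label{Eq:TrDet}
K\nabla(\tr L)=\nabla(\det L),
\end{equation}
which is immediate in the coordinates of Lemma~\ref{L:Coord}.

\subsection{A heavy ball in an elliptic paraboloid}

Let $\Sigma$ be the paraboloid $2x_3=x_1^2/a_1+x_2^2/a_2$, with $0<a_1<a_2$. Its normal is $n=\mathbf n/|\mathbf n|$, where $\mathbf n=(-x_1/a_1,-x_2/a_2,1)$. If $\mathbf e_3$ is the vertical unit vector, put
$$
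\hat L=\mathrm{diag}(a_1,a_2,0)+x\,\mathbf e_3^T+\mathbf e_3\,x^T .
$$
Then $\hat L\mathbf n=0$, and $\hat L\,d\mathbf n(w)=-w$ for tangent $w$. As in Lemma~\ref{L:Ellipsoid}, the restriction $L$ of $\hat L$ satisfies (A1), and it satisfies (A3) with $b=-\eta/(|\mathbf n|\det L)$. The matrix $\mathrm{diag}(a_1,a_2)$ is a principal submatrix of $\hat L$, so interlacing gives $a_1\leq u_2\leq a_2\leq u_1$. Since $\tr L=a_1+a_2+2x_3$, the eigenvalues can coincide only at one height. Hence (A2) holds with $a=a_1$.

Up to an additive constant, gravity corresponds to $V=\frac g2(\tr L-2a_1)$ with $g>0$. By \eqref{Eq:TrDet} we may take $W=\frac g2(\det L-a_1^2)$, and then
$$
W-a_1V=\tfrac g2\det(L-a_1\mathrm{Id})\geq0 .
$$
Thus \eqref{Eq:Potential} holds. The heavy ball has a real-analytic Hamiltonization of rank four on the invariant region
$$
a_1h-f>g\det(L-a_1\mathrm{Id}),
$$
with the conformal factor \eqref{Eq:Nminus}. This region contains every state in which the ball stays at the bottom of the bowl with nonzero spin.

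\subsection{An elastic force on the ellipsoid}

On the ellipsoid, let $V=\frac k2|x|^2=\frac k2(\tr A-\tr L)$ with $k\in\R$. By \eqref{Eq:TrDet}, the function $W=w_0-\frac k2\det L$ satisfies $\nabla W=K\nabla V$. We choose $w_0$ so that $\min_\Sigma(W-a_1V)=0$. Theorem~\ref{T:Minus} then gives a Hamiltonization of rank four on $\{a_1H>F\}$. The 2-form \eqref{Eq:Omega} and the conformal factor \eqref{Eq:Nminus} are the same as for free motion. Only the Hamiltonian and the Casimir change.

\end{document}
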